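\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Moving boundaries for arbitrary walks]
{First-passage times over moving boundaries for arbitrary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_g$ be the first time at which a random walk with i.i.d.\ increments is at or below a boundary $\{g_n\}$, and let $\tau_0$ be this time for the zero boundary. For asymptotically stable walks, Denisov, Sakhanenko and Wachtel proved that $\pr(T_g>n)\sim U_g(n)\pr(\tau_0>n)$, with an explicit slowly varying $U_g$, whenever the boundary is of smaller order than the walk. We show that this holds for all such boundaries if and only if the tail of $\tau_0$ is consistently varying. This is the case, in particular, when $\liminf\pr(S_n>0)>0$. The integrated relation $\e[T_g\wedge n]\sim U_g(n)\e[\tau_0\wedge n]$ holds for every walk that can move upwards. If $\pr(S_n>0)$ stays away from $0$ and $1$, the growth condition is necessary for monotone boundaries of constant sign. We also give tests for the convergence of $U_g$ which need neither monotonicity nor local renewal estimates.
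\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ real random variables with $\pr(X>0)>0$, and put $S_0=0$, $S_n=X_1+\dots+X_n$. Given a real sequence $\{g_n\}$ and $x\ge0$, set
$$
T_g:=\min\{n\ge1:S_n\le g_n\},\qquad \tau_x:=\min\{n\ge1:x+S_n\le0\}.
$$
We ask for which walks and which boundaries the tail of $T_g$ agrees with that of $\tau_0$ up to a slowly varying factor. Unless stated otherwise, limits refer to $n\to\infty$.

Call $k\ge0$ a \emph{ladder epoch} if $S_k=\min_{0\le j\le k}S_j$, and call $-S_k$ its \emph{depth}. Let $V(x)$ be the expected number of ladder epochs of depth less than $x$. Thus $V$ is the renewal function of the weak descending ladder heights, and $V(x)=0$ for $x\le0$.

Under Spitzer's condition $\pr(S_n>0)\to\rho\in(0,1)$, the tail of $\tau_0$ is regularly varying with index $\rho-1$, and $\pr(\tau_x>n)\sim V(x)\pr(\tau_0>n)$ for $x>0$; see \cite{Don95,DW26}. Greenwood and Novikov \cite{GN} and Wachtel and Denisov \cite{DW16} studied monotone boundaries under this condition. They showed that $\pr(T_g>n)/\pr(\tau_0>n)$ has a limit in $[0,\infty]$, and they found conditions for the limit to be positive and finite. Aurzada, Kramm and Savov \cite{AKS} dispensed with Spitzer's condition for L\'evy processes. Their results concern logarithmic asymptotics and boundaries such as $\pm t^\gamma$ with $\gamma<1/2$.

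The result closest to ours is Theorem~1 of Denisov, Sakhanenko and Wachtel \cite{DSW19}. Suppose that the walk is \emph{asymptotically stable}, meaning that $S_n/c_n$ converges to a strictly stable law with positivity parameter in $(0,1)$. If $g_n=o(c_n)$ and
\begin{equation}\label{pos}
\pr(T_g>n)>0\quad\text{for all }n,
\end{equation}
then
\begin{equation}\label{main}
\pr(T_g>n)\sim U_g(n)\,\pr(\tau_0>n),
\end{equation}
where $U_g(n)=\e[V(S_n-g_n);T_g>n]$ is slowly varying. An analogue for non-identically distributed increments under the Lindeberg condition is in \cite{DSW18}; see also the notes \cite{DW26}. Both theorems rely on a scaling limit.

A general walk has no scaling sequence, so we measure the boundary by exit times. Put
$$
\eta(x):=\min\{k\ge1:|S_k|>x\},\qquad t(x):=\e\eta(x)<\infty .
$$
We call the boundary \emph{negligible} if
\begin{equation}\label{neg}
t(|g_n|)=o(n).
\end{equation}
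By Lemma~\ref{lem:t} below, this means that $g_n/\max_{k\le n}|S_k|\to0$ in probability. Hence \eqref{neg} reads $g_n=o(c_n)$ for asymptotically stable walks, and $g_n=o(n)$ for walks with a finite nonzero mean. In general, by Pruitt \cite{Pruitt}, $1/t(x)$ is comparable to
$$
\pr(|X|>x)+x^{-2}\e[X^2;|X|\le x]+x^{-1}\big|\e[X;|X|\le x]\big|.
$$
We extend the definition of $U_g$ by setting
$$
U_g(n):=\e[V(S_n-g_n);T_g>n]+\kappa\,\e[T_g\wedge n],\qquad \kappa:=1/\e\tau_0 .
$$
The second term vanishes unless the walk drifts to $-\infty$.

\begin{theorem}\label{T1}
For every walk with $\pr(X>0)>0$ and every boundary satisfying \eqref{pos} and \eqref{neg}, the sequence $U_g$ is positive and slowly varying, and
$$
\e[T_g\wedge n]\sim U_g(n)\,\e[\tau_0\wedge n].
$$
\end{theorem}

The next theorem identifies the walks for which one can pass to the tails themselves.

\begin{theorem}\label{T2}
The following statements are equivalent.
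\begin{itemize}
\item[(i)] The tail of $\tau_0$ is consistently varying, that is,
$$
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac{\pr(\tau_0>(1-\eps)n)}{\pr(\tau_0>n)}=1.
$$
\item[(ii)] Relation \eqref{main} holds for every boundary satisfying \eqref{pos} and \eqref{neg}.
\item[(iii)] The ratio $\pr(T_g>n)/\pr(\tau_0>n)$ is slowly varying for every such boundary.
\end{itemize}
They hold whenever $\liminf\pr(S_n>0)>0$. They fail for some walks with $\e X=0$.
\end{theorem}

Thus \eqref{main} holds under Spitzer's condition alone, with any $\rho\in(0,1]$, and in particular for all symmetric walks. Convergence of $\pr(S_n>0)$ is not needed. Some walks drifting to $-\infty$ are covered too. If $\e X=-\mu\in(-\infty,0)$ and $\pr(X>x)$ is regularly varying with index less than $-1$, then $\pr(\tau_0>n)\sim\e\tau_0\,\pr(X>\mu n)$ by Doney \cite{Don89}. We then obtain $\pr(T_g>n)\sim\e[T_g\wedge n]\pr(X>\mu n)$ for all $g_n=o(n)$.

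For walks with finite variance, square-root boundaries are known to change the tail exponent; see \cite{DSTW} and the references there. The following converse shows that \eqref{neg} is the exact growth condition in much greater generality.

\begin{theorem}\label{T3}
Assume that $0<\liminf\pr(S_n>0)\le\limsup\pr(S_n>0)<1$. Let $g$ satisfy \eqref{pos}, have constant sign, and let $|g_n|$ be nondecreasing. Then $\pr(T_g>n)/\pr(\tau_0>n)$ is slowly varying if and only if \eqref{neg} holds.
\end{theorem}

For example, let $X$ be symmetric with $\pr(|X|>x)\sim1/\log x$. Then $t(x)\asymp\log x$. So $\pr(T_g>n)$ is regularly varying with index $-1/2$ for all boundaries with $|g_n|\le e^{o(n)}$, and for no other monotone boundary of constant sign.

We finally consider the convergence of $U_g$. Put
$$
G_n:=\max\{1,|g_1|,\ldots,|g_n|\},\qquad \mathcal C_n(x):=\sup_y\pr(y<S_n\le y+x).
$$

\begin{theorem}\label{T4}
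Assume \eqref{pos} and \eqref{neg}. If
$$
\sum_{n\ge1}\frac{\sqrt{t(G_n)}}{n^{3/2}}<\infty
\qquad\text{or}\qquad
\sum_{j\ge1}\mathcal C_{3^j}(G_{3^{j+2}})<\infty,
$$
then $U_g(n)$ converges to a limit $U_g(\infty)\in(0,\infty)$. In particular, for every asymptotically stable walk, \eqref{pos} and $\sum_nG_n/(nc_n)<\infty$ imply $\pr(T_g>n)\sim U_g(\infty)\pr(\tau_0>n)$.
\end{theorem}

Theorem~2 of \cite{DSW19} uses the same series $\sum G_n/(nc_n)$. It requires the local bound $V(x+1)-V(x)=O(V(x)/x)$, and it gives convergence only for monotone $g$. We do not claim that the tests in Theorem~\ref{T4} are necessary for general walks.

From \cite{DW16,DSW18,DSW19} we take the functional $U_g$, its comparison with martingales for constant boundaries, and the use of positive association. The limit theorems in those papers are replaced here by two ingredients. The first is a repulsion estimate with an absolute constant (Lemma~\ref{lem:rep}). The second is an exact representation of the tail of $T_g$ as a signed convolution with the tail of $\tau_0$ (Lemma~\ref{lem:dec}). For decreasing boundaries it corresponds to the observation, used in \cite{DW16}, that $T_g$ is a ladder epoch.

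\section{Estimates from fluctuation theory}

In this section $C$ denotes absolute constants. Write
$$
q_n:=\pr(\tau_0>n),\qquad Q(n):=\sum_{k<n}q_k=\e[\tau_0\wedge n],
$$
with $q_n=0$ for $n<0$. Put $I_k:=\min_{0\le j\le k}S_j$ and $R_k:=S_k-I_k$, and define
$$
u_k(A):=\pr(R_k=0,\,-S_k\in A),\qquad V_n(x):=\sum_{k<n}u_k([0,x)).
$$
Then $V(x)=\sum_ku_k((-\infty,x))$. As a renewal function, $V$ is finite and satisfies $V(s+x)-V(s)\le V(x)$ for all real $s$ and $x>0$.

Splitting the path at its last ladder epoch gives, for $y\in(0,\infty]$ and with $\tau_\infty=\infty$,
\begin{equation}\label{split}
\pr(S_n\in A,\tau_y>n)=\sum_{k+r=n}\int_{[0,y)}u_k(ds)\,\pr(S_r-s\in A,\tau_0>r).
\end{equation}
In particular,
\begin{equation}\label{conv}
\pr(\tau_y>n)=\sum_{k\le n}u_k([0,y))q_{n-k},\qquad 1=\sum_{k\le n}u_k(\mathbb R)q_{n-k}.
\end{equation}
We use the identities of Sparre Andersen and of Spitzer and Baxter \cite[Ch.~XII and XVIII]{Feller} in their differentiated form:
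\begin{equation}\label{SB}
nq_n=\sum_{j=1}^n\pr(S_j>0)q_{n-j},\qquad nu_n=\sum_{j=1}^n\mu_j*u_{n-j},
\end{equation}
where $\mu_j(A):=\pr(-S_j\in A,\,S_j\le0)$. We also need the well-known relations
\begin{equation}\label{harm}
\e V(x+X)=V(x)-\kappa\quad(x>0),\qquad \e V(X)=1-\kappa .
\end{equation}
To recall the proof, put $\hat q=\sum z^nq_n$ and $\hat V(x)=\sum z^ku_k([0,x))$. By \eqref{conv} and the Markov property at time $1$, we have $\hat q\hat V(x)=1+z\hat q\,\e\hat V(x+X)$ for $x>0$, and $\hat q=1+z\hat q\,\e\hat V(X)$. Divide by $\hat q$ and let $z\uparrow1$. Note that \eqref{harm} gives $\e V(s+X)\ge V(s)-\kappa$ for all real $s$.

By \emph{association} we mean the fact that coordinatewise nondecreasing functions of $X_1,\ldots,X_n$ are nonnegatively correlated \cite{EPW}. The indicator of $\{T_g>n\}$ is such a function.

The counting step in the next proof is in the spirit of Erd\H os' solution of the Littlewood--Offord problem.

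\begin{lemma}\label{lem:green}
For all $x>0$, $N\ge1$ and every interval $J$ of length at most $x$,
$$
\sum_{k<N}\pr(S_k\in J)\le C\sqrt{Nt(x)}.
$$
\end{lemma}
\begin{proof}
Put $z=e^{-1/N}$, $\eta=\eta(x)$ and $\zeta=\e z^\eta$. Let $\eta_0=0$, and let $\eta_{i+1}$ be the first $k>\eta_i$ with $|S_k-S_{\eta_i}|>x$. If $S_k\in J$ and $\eta_i\le k<\eta_{i+1}$, then $S_{\eta_i}$ lies in the $x$-neighbourhood $J'$ of $J$. Hence
$$
\sum_kz^k\pr(S_k\in J)\le\frac{1-\zeta}{1-z}\sum_i\e[z^{\eta_i};S_{\eta_i}\in J']
=\frac{1-\zeta}{1-z}\sum_i\zeta^i\pr(Y_i\in J'),
$$
where $Y$ is a random walk with step law $\zeta^{-1}\e[z^\eta;S_\eta\in\cdot\,]$. All steps of $Y$ exceed $x$ in absolute value.

Construct $Y$ from three independent sequences: the signs of the steps, the sizes of the positive steps and the sizes of the negative steps. Condition on the sizes. The position after $a$ positive and $b$ negative steps is then a function of $(a,b)$. The set of pairs for which it lies in $J'$ has at most three points in each row and each column. So it has at most six points with $\min(a,b)=r$. With $\pi=\pr(Y_1>0)$, the signs lead through $(a,b)$ with probability
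$$
\binom{a+b}{a}\pi^a(1-\pi)^b\le\frac{C}{\sqrt{1+\min(a,b)}}.
$$
This follows by maximising over $\pi$ and applying Stirling's formula. Therefore
$$
\sum_i\zeta^i\pr(Y_i\in J')\le C\sum_{r\ge0}\frac{\zeta^{2r}}{\sqrt{1+r}}\le\frac C{\sqrt{1-\zeta}}.
$$
To finish, use $1-\zeta\le(1-z)t(x)$, $1-z\ge1/(2N)$ and $z^k\ge e^{-1}$ for $k<N$.
\end{proof}

\begin{lemma}\label{lem:t}
For $x>0$ and $N\ge1$,
\begin{equation}\label{tprop}
\pr(\eta(2x)\le N)\le N/t(x),\qquad t(2x)\le Ct(x).
\end{equation}
For every $s\ge t(1)$ there is an $x\ge1$ with $s\le t(x)\le Cs$. Condition \eqref{neg} holds if and only if $\pr(\max_{k\le n}|S_k|\le K|g_n|)\to0$ for every $K$.
\end{lemma}
\begin{proof}
Cut time into blocks of length $N$. If the walk moves by more than $2x$ from its position at the start of a block, it has left $[-x,x]$ by the end of that block. This gives $t(x)\le N/\pr(\eta(2x)\le N)$. By Lemma~\ref{lem:green}, for $K\ge1$,
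\begin{equation}\label{etatail}
\pr(\eta(Kx)>N)\le\frac1N\sum_{k<N}\pr(|S_k|\le Kx)\le CK\sqrt{t(x)/N}.
\end{equation}
Hence $\pr(\eta(4x)\le N)\ge1/2$ for some $N\le Ct(x)$, and then $t(2x)\le2N$. This proves \eqref{tprop}. Since $t(x)\uparrow\infty$, the first $x\in\{1,2,4,\ldots\}$ with $t(x)\ge s$ satisfies $t(x)\le Cs$.

The ``only if'' part of the last claim follows from \eqref{etatail} with $x=\max(1,|g_n|)$. Conversely, let $t(|g_n|)\ge\eps n$ along a subsequence, and put $m=[\eps n/2]$. Then $\pr(\eta(2|g_n|)>m)\ge1/2$. Hence $\pr(\max_{k\le n}|S_k|\le2K|g_n|)\ge2^{-K}$ for a fixed integer $K$ with $Km\ge n$.
\end{proof}

\begin{lemma}\label{lem:late}
If $J\subset(-\infty,y)$ is an interval of length at most $x$ and $N\ge1$, then
$$
\sum_{k\ge N}u_k(J)\le C\sqrt{t(x)/N}\;V(y).
$$
\end{lemma}
\begin{proof}
By the second identity in \eqref{SB}, the sum is at most
$$
\sum_{i\ge0}\int_{[0,y)}u_i(ds)\sum_{j\ge1}\frac{\pr(-S_j\in J-s)}{\max(j,N)}.
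$$
Apply Lemma~\ref{lem:green} to the ranges $j<N$ and $2^rN\le j<2^{r+1}N$, $r\ge0$. This bounds the inner sum by $C\sqrt{t(x)/N}$.
\end{proof}

\begin{lemma}\label{lem:rep}
For all $x,y>0$ and $N\ge1$,
$$
a_N:=\e[V(y+S_N)-V(y+S_N-x);\tau_y>N]\le C\sqrt{t(x)/N}\;V(y).
$$
\end{lemma}
\begin{proof}
Both terms in $a_{k+1}$ vanish on $\{\tau_y=k+1\}$, so we may replace $\{\tau_y>k+1\}$ by $\{\tau_y>k\}$. By \eqref{harm}, in passing from $k$ to $k+1$ the expectation of the first term decreases by exactly $\kappa\pr(\tau_y>k)$. That of the second decreases by at most this amount. Hence $a_{k+1}\le a_k$ and
\begin{equation}\label{mart}
\e[V(y+S_k);\tau_y>k]=V(y)-\kappa\,\e[\tau_y\wedge k].
\end{equation}
It follows that
$$
Na_N\le\sum_{k<N}\sum_{i\ge0}\e\big[u_i([y+S_k-x,y+S_k));\tau_y>k\big].
$$
By Lemma~\ref{lem:late} and \eqref{mart}, the terms with $i\ge N$ contribute at most $C\sqrt{Nt(x)}V(y)$. By \eqref{split}, the terms with $i<N$ contribute at most
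$$
V(y)\sup_s\sum_{r,i<N}\e\big[u_i([y-s+S_r-x,\,y-s+S_r));\tau_0>r\big].
$$
Now apply \eqref{split} again, this time without killing. The last double sum is at most $\sum_{n<2N}\pr(s-y<S_n\le s-y+x)$. By Lemma~\ref{lem:green}, this is at most $C\sqrt{Nt(x)}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

From now on, constants may depend on the walk and on the boundary. We abbreviate
$$
T=T_g,\quad U=U_g,\quad p_n=\pr(T>n),\quad F(n)=\e[T\wedge n],\quad t_n=t(G_n).
$$
Since $t$ is monotone, \eqref{neg} implies $t_n=o(n)$.

\subsection{Preliminary estimates}
Define
$$
\Phi_k(x):=\e[V(S_k+x);T>k]+\kappa F(k),
$$
so that $U(k)=\Phi_k(-g_k)\ge p_k>0$. Let $k<n$ and $G\ge G_n$. On $\{T>k\}$ we have $S_k+G>0$, so \eqref{harm} yields
\begin{equation}\label{drop}
\Phi_k(G)-\Phi_{k+1}(G)=\e[V(S_{k+1}+G);T=k+1]\ge0.
\end{equation}
Since $V(S_{k+1}-G)=0$ on $\{T=k+1\}$, \eqref{harm} also yields $\Phi_{k+1}(-G)\ge\Phi_k(-G)$. Thus
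\begin{equation}\label{sand}
\Phi_m(-G_n)\le\Phi_k(x)\le\Phi_m(G_n),\qquad m\le k\le n,\ |x|\le G_n.
\end{equation}

\begin{lemma}\label{lem:sv}
There are absolute constants $\delta_0>0$ and $C$ such that, if $t_n\le\delta_0m$, then
\begin{equation}\label{sv}
\left|\frac{\Phi_k(x)}{U(n)}-1\right|\le C\sqrt{\frac{t_n}m},\qquad m\le k\le n,\ |x|\le G_n.
\end{equation}
In particular, $U$ is slowly varying under \eqref{neg}.
\end{lemma}
\begin{proof}
Put $G=G_n$ and $l=[m/2]$. Apply Lemma~\ref{lem:rep} with $y=G$ and $x=2G$, together with \eqref{tprop} and \eqref{mart}. For small $\delta_0$ we obtain
$$
\e V(S_l-G)\ge\e[V(S_l-G);\tau_G>l]\ge V(G)-\kappa l-\tfrac12V(G).
$$
By association and the inequality $F(l)\ge lp_l$,
$$
\Phi_l(-G)\ge p_l\big(\e V(S_l-G)+\kappa l\big)\ge\tfrac12p_lV(G).
$$
Subadditivity now gives $\Phi_l(G)\le\Phi_l(-G)+2V(G)p_l\le5\Phi_l(-G)$.

On $\{T>m\}$ the walk stays above $-G$ up to time $m$. We use the Markov property at time $l$ and Lemma~\ref{lem:rep} with $y=S_l+G$, $x=2G$ and $N=m-l$. This gives
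$$
\Phi_m(G)-\Phi_m(-G)\le C\sqrt{t_n/m}\;\Phi_l(G)\le5C\sqrt{t_n/m}\;\Phi_m(-G).
$$
By \eqref{sand}, both $\Phi_k(x)$ and $U(n)$ lie between $\Phi_m(-G)$ and $\Phi_m(G)$. This proves \eqref{sv}. Slow variation follows by taking $m=[\lambda n]$ with $\lambda\in(0,1)$.
\end{proof}

Below, ``dyadic $m$'' means $m\in\{1,2,4,\ldots\}$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, for every sequence $e_m\to0$,
\begin{equation}\label{dyad}
\sum_{m<n,\ m\text{ dyadic}}e_m\sqrt m\,U(m)=o\big(\sqrt n\,U(n)\big).
\end{equation}

Define
\begin{align*}
v_k&:=\pr(T>k,\,R_k=0),\\
v'_k&:=\e[u_{k-T}([0,R_T));T\le k]=\pr\Big(T\le k,\ S_k=\min_{T\le j\le k}S_j>I_T\Big).
\end{align*}

\begin{lemma}\label{lem:dec}
For every boundary and every $n$,
\begin{gather}
p_n=\sum_{k\le n}(v_k-v'_k)q_{n-k},\label{dec}\\
W_n:=\sum_{k<n}v_k-\e[V(R_T);T\le n]=\e[V(R_n);T>n]+\kappa F(n).\label{tanaka}
\end{gather}
Under \eqref{pos} and \eqref{neg}, $W_n\sim U(n)$.
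\end{lemma}
\begin{proof}
Let $\lambda$ be the last ladder epoch in $[0,n]$. Then $\pr(T>\lambda)=\sum_kv_kq_{n-k}$. The event $\lambda<T\le n$ occurs exactly when $T\le n$, $R_T>0$, and the walk stays above $I_T$ during $[T,n]$. By the strong Markov property and \eqref{conv}, its probability is $\sum_kv'_kq_{n-k}$. Subtracting gives \eqref{dec}.

Since $R_{k+1}=(R_k+X_{k+1})^+$ and $V(0)=0$, \eqref{harm} gives the Tanaka-type identity
$$
\e[V(R_{k+1})\mid X_1,\ldots,X_k]=V(R_k)-\kappa+\mathbb I\{R_k=0\}.
$$
Integrate over $\{T>k\}$ and sum over $k<n$. We obtain $\e V(R_{T\wedge n})=\sum_{k<n}v_k-\kappa F(n)$, which is \eqref{tanaka}.

Finally, $S_n\le R_n\le S_n+G_n$ on $\{T>n\}$. Hence $\Phi_n(0)\le W_n\le\Phi_n(G_n)$, and \eqref{sv} applies.
\end{proof}

For fixed $n$, introduce the truncated sequences
$$
v_{k,n}:=v_k\mathbb I\{k<n\},\qquad v'_{k,n}:=\e[u_{k-T}([0,R_T));T\le k\wedge n].
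$$
They coincide with $v_k$ and $v'_k$ for $k<n$, and $\sum_{k\ge0}(v_{k,n}-v'_{k,n})=W_n$.

If $R_T>0$, then $I_T=I_{T-1}>-G_T$. Therefore
\begin{equation}\label{RT}
R_T\le(S_T+G_T)^+\le2G_T .
\end{equation}
Together with \eqref{drop} and \eqref{sv}, this shows that, as $m\to\infty$,
\begin{equation}\label{bm}
b_m:=\e[V(R_T);m<T\le2m]\le\Phi_m(G_{2m})-\Phi_{2m}(G_{2m})=o(U(m)).
\end{equation}

\begin{lemma}\label{lem:mom}
Under \eqref{pos} and \eqref{neg},
$$
\sum_{k\ge0}(v_{k,n}+v'_{k,n})\min(k,n)=o(nU(n)).
$$
\end{lemma}
\begin{proof}
A ladder epoch $k\in[m,2m)$ with $T>k$ has $S_k\in(-G_{2m},0]$. It is also a ladder epoch of the walk restarted at time $m$, with depth in $[S_m,S_m+G_{2m})$. Hence, by \eqref{sv},
$$
\sum_{m\le k<2m}v_k\le\Phi_m(G_{2m})-\Phi_m(0)=o(U(m)).
$$
Now \eqref{dyad} gives $\sum_{k<n}kv_k=o(nU(n))$.

For $x>0$, Lemma~\ref{lem:late} gives
$$
\sum_iu_i([0,x))\min(i,n)=\sum_{N=1}^n\sum_{i\ge N}u_i([0,x))\le C\sqrt{nt(x)}\,V(x).
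$$
Let $m<n$ be dyadic. By \eqref{RT}, the event $\{m<T\le2m\}$ contributes to $\sum_kv'_{k,n}\min(k,n)$ at most
$$
\big(2m+C\sqrt{nt_{2m}}\big)b_m\le C\sqrt{mn}\,b_m.
$$
The event $\{T=1\}$ contributes $O(\sqrt n)$. The claim follows from \eqref{bm} and \eqref{dyad}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Slow variation was proved in Lemma~\ref{lem:sv}. Summing \eqref{dec}, we get
$$
F(n)=\sum_{k\ge0}(v_{k,n}-v'_{k,n})\,Q((n-k)^+).
$$
Since $Q$ is concave and $Q(0)=0$,
$$
0\le Q(n)-Q((n-k)^+)\le Q(n)\min(k,n)/n.
$$
By Lemma~\ref{lem:mom}, $F(n)=W_nQ(n)+o(U(n)Q(n))$. It remains to recall that $W_n\sim U(n)$. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Technical preparations}
The ratio $nq_n/Q(n)$ may tend to zero. We therefore need a sharper bound on $v_k$ and $v'_k$ for $k$ close to $n$.

\begin{lemma}\label{lem:count}
Let $x,y>0$ and $1\le N\le n$, and let $\sigma$ be a stopping time. Let $\mathcal N$ be the number of $k\in[N,n)$ such that
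$$
k\ge\sigma,\qquad\tau_y>k,\qquad y+S_k\le x,\qquad S_k=\min_{\sigma\le j\le k}S_j.
$$
Then $Q(n)\,\e\mathcal N\le Cn\sqrt{t(x)/N}$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Restart the walk at the first counted time. Every counted time is a ladder epoch of the restarted walk, of depth less than $x$. Hence $\e\mathcal N\le V_n(x)\pr(\mathcal N>0)$.

Fix $m<N$ and let $\theta:=\min\{k\ge m:y+S_k\le x\}$. On $\{\mathcal N>0\}$ we have $\theta<n$ and $y+S_\theta>0$. Given these two conditions, the walk restarted at $\theta$ has on average $V_n(x)$ ladder epochs of index less than $n$ and depth less than $x$. Each of them is a ladder epoch of the walk restarted at $m$, and at each of them $y+S\in(-x,x]$. Therefore
$$
V_n(x)\pr(\mathcal N>0)\le\sum_{i<2n}\int u_i(ds)\,\pr(s-y-x<S_m\le s-y+x).
$$
Averaging over $m<N$ and using Lemma~\ref{lem:green}, we obtain
$$
\e\mathcal N\le C\sqrt{t(x)/N}\sum_{i<2n}u_i(\mathbb R).
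$$
The second identity in \eqref{conv} implies $Q(n)\sum_{i<2n}u_i(\mathbb R)\le3n$.
\end{proof}

Let $n\ge8$ and $l=[n/8]$, and put $\Sigma_n(x):=\sum_{n/4\le k<n}u_k([0,x))$. Apply the Markov property at time $l$ and Lemma~\ref{lem:count} with $N=l$, $y=x+S_l$ and $\sigma=0$. This gives
\begin{equation}\label{Sigma}
Q(n)\Sigma_n(x)\le C\sqrt{nt(x)}\;\pr(\tau_x>l).
\end{equation}
In the rest of this subsection and in the next one we assume (i). Iterating (i) shows that $q_{[n/8]}\le Cq_n$ for all $n$.

\begin{lemma}\label{lem:const}
There are constants $A$ and $C$ such that, for all $x>0$, $m\ge At(x)$ and $n\ge0$,
$$
\pr(\tau_x>n)\le\big(CV(x)+1/q_m\big)q_n.
$$
\end{lemma}
\begin{proof}
Let $n\ge8$ and $h=[n/4]$. By monotonicity and \eqref{conv},
$$
h\pr(\tau_x>n)\le\sum_{i=n-h}^{n-1}\pr(\tau_x>i)\le hV(x)q_{[n/2]}+Q(n)\Sigma_n(x).
$$
By \eqref{Sigma}, the function $f(n)=\pr(\tau_x>n)/q_n$ therefore satisfies
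$$
f(n)\le C_1V(x)+C_1\sqrt{t(x)/n}\;f([n/8]).
$$
Take $A=\max(8,4C_1^2)$. Then $f(n)\le C_1V(x)+\frac12f([n/8])$ for $n>m$, while $f(n)\le1/q_m$ for $n\le m$. Induction gives $f(n)\le2C_1V(x)+1/q_m$.
\end{proof}

Fix a boundary satisfying \eqref{pos} and \eqref{neg}, and set
$$
M_n:=\max_{1\le k\le n}\frac{p_k}{U(k)q_k}.
$$

\begin{lemma}\label{lem:mid}
We have
$$
Q(n)\sum_{n/2<k<n}(v_k+v'_k)=o\big((1+M_n)\,nq_nU(n)\big).
$$
\end{lemma}
\begin{proof}
Let $l=[n/8]$ and $k\in(n/2,n)$. On the events defining $v_k$ and $v'_k$, the walk stays above $-G_n$ up to time $k$, and $S_k\le G_n$. On $\{T>l\}$, apply Lemma~\ref{lem:count} to the walk restarted at $l$, with $N=l$, $y=S_l+G_n$ and $x=2G_n$. Take $\sigma=0$ for $v_k$ and $\sigma=T-l$ for $v'_k$. The contribution of $\{T>l\}$ to the left-hand side is then at most
$$
C\sqrt{nt_n}\,p_l\le C\sqrt{t_n/n}\;M_n\,nq_nU(n).
$$

The event $\{T\le l\}$ contributes only to $v'_k$, and at most $Q(n)\e[\Sigma_n(R_T);T\le l]$. Choose a dyadic $m_0$ such that $At(2G_{2m})\le m$ for all $m\ge m_0$. Let $m\in[m_0,l)$ be dyadic. By \eqref{RT}, \eqref{Sigma}, Lemma~\ref{lem:const} and \eqref{bm},
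\begin{align*}
Q(n)\e[\Sigma_n(R_T);m<T\le2m]&\le C\sqrt{nt_{2m}}\,\big(b_m+p_m/q_m\big)q_l\\
&\le C\sqrt{nt_{2m}}\,(1+M_n)U(m)q_n.
\end{align*}
By \eqref{dyad}, the sum over these $m$ is $o((1+M_n)nq_nU(n))$. On $\{T\le m_0\}$ the variable $R_T$ is bounded. So this event contributes $O(\sqrt n\,q_n)=o(nq_nU(n))$.
\end{proof}

\subsection{Proof that (i) implies (ii)}
Fix $\eps\in(0,1/4)$. Put $h=[\eps n]$ and $\psi(k):=\sum_{i=n-h}^{n-1}q_{i-k}$. By \eqref{dec},
$$
\sum_{i=n-h}^{n-1}p_i=W_n\psi(0)+\sum_{k\ge0}(v_{k,n}-v'_{k,n})(\psi(k)-\psi(0)).
$$
For $1\le k\le n/2$ we have $0\le\psi(k)-\psi(k-1)\le q_{[n/4]}$, and for $k\ge n$ we have $\psi(k)=0$. In both ranges, therefore, $|\psi(k)-\psi(0)|\le C\min(k,n)q_n$. For the remaining $k$ we use $|\psi(k)-\psi(0)|\le Q(n)$. Lemmas~\ref{lem:mom} and~\ref{lem:mid} now give
$$
\sum_{i=n-h}^{n-1}p_i=W_n\sum_{i=n-h}^{n-1}q_i+o\big((1+M_n)nq_nU(n)\big).
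$$
Since $p_n$ and $q_n$ are monotone and $W_n\sim U(n)$,
\begin{equation}\label{two}
\frac{p_n}{U(n)q_n}\le\frac{q_{n-h}}{q_n}+o(1+M_n),\qquad
\frac{p_{n-h}}{U(n)q_n}\ge1-o(1+M_n).
\end{equation}

If $M_n$ were unbounded, we would have $M_n=p_n/(U(n)q_n)\to\infty$ along a subsequence. This contradicts the first inequality, so $M_n$ is bounded.

Put $\gamma_\eps:=\limsup q_{n-h}/q_n$. The numbers $n-h$ run through all large integers, and $U(n-h)\sim U(n)$. So \eqref{two} shows that all limit points of $p_n/(U(n)q_n)$ lie in $[1/\gamma_\eps,\gamma_\eps]$. By (i), $\gamma_\eps\to1$ as $\eps\downarrow0$. This proves (ii).

\subsection{Proof of the other implications}
By Theorem~\ref{T1}, (ii) implies (iii). Suppose now that (i) fails. Then there are $\delta>0$ and positive integers $n_j\to\infty$ and $m_j=o(n_j)$ with
$$
q_{n_j+m_j}\le(1-\delta)q_{n_j}.
$$
We may assume that $n_{j+1}>n_j+m_j$. By Lemma~\ref{lem:t}, choose $x_j$ with $t(x_j)\asymp\sqrt{m_jn_j}$. Set $g_n=-2x_j$ for $n_j<n\le n_j+m_j$, and $g_n=0$ otherwise. This boundary satisfies \eqref{pos} and \eqref{neg}.

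On $\{T>n_j\}$ we have $S_{n_j}>0$. Hence, by \eqref{tprop},
$$
p_{n_j+m_j}\ge p_{n_j}\pr(\eta(2x_j)>m_j)=(1-o(1))p_{n_j}.
$$
Thus $p_n/q_n$ grows by a factor of at least $(1-o(1))/(1-\delta)$ between $n_j$ and $n_j+m_j$. By the uniform convergence theorem it is not slowly varying, and (iii) fails.

\subsection{A sufficient condition and a counterexample}
Let $\liminf\pr(S_n>0)>0$, so that $a:=\inf_{n\ge1}\pr(S_n>0)>0$. By \eqref{SB}, $nq_n\ge aQ(n)$, that is, $Q(n+1)\ge(1+a/n)Q(n)$. Hence
\begin{equation}\label{Qinc}
Q(m)\le C(m/n)^aQ(n),\qquad m\le n.
\end{equation}
Using \eqref{SB} once more, we get
$$
nq_n-(n+m)q_{n+m}\le\sum_{i<n}(q_i-q_{i+m})\le Q(m)\le C(m/n)^a\,nq_n .
$$
This implies (i).

For the counterexample we construct bounded variables $X^{(j)}$ with values in $\{-1,1,2,\ldots\}$ and $\e X^{(j)}=-2^{-j}$. Start with $\pr(X^{(1)}=1)=1/4=1-\pr(X^{(1)}=-1)$.

For the walk with steps $X^{(j)}$, the sequence $q_n$ is positive and decays exponentially. So $q_{2n_j}<q_{n_j}/j$ for some $n_j\ge j$. This strict inequality persists for all step laws within some total variation distance $\eps_j\in(0,1/2)$. To obtain $X^{(j+1)}$, move mass $2^{-j-1}/(L+1)$ from $-1$ to an integer $L$. Take $L$ so large that this mass is at most $2^{-j}\min_{i\le j}\eps_i$.

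The limiting law has mean zero by monotone convergence, and it satisfies $q_{2n_j}<q_{n_j}/j$ for every $j$. So (i) fails for it. \qed

\section{Proof of Theorem \ref{T3}}

Sufficiency of \eqref{neg} follows from Theorem~\ref{T2}. For necessity, assume that $L(n):=p_n/q_n$ is slowly varying. Fix $a>0$ with $a\le\pr(S_n>0)\le1-a$ for all $n\ge1$.

\subsection{Three preliminary facts}
If $g\le0$, then $T$ is a ladder epoch and $v'_k=0$. If $g\ge0$, then $v_k=0$ for $k\ge1$. So the numbers $w_k:=v_k-v'_k$, $k\ge1$, have the same sign. By \eqref{dec},
$$
\Lambda(n):=\sum_kw_ke^{-k/n}=\frac{\sum_kL(k)q_ke^{-k/n}}{\sum_kq_ke^{-k/n}}.
$$
The uniform convergence theorem, Potter's bounds and \eqref{Qinc} give $\Lambda(n)\sim L(n)$. Hence $\Lambda(2n)-\Lambda(n)=o(L(n))$. It follows that, for every $\delta>0$,
\begin{equation}\label{small}
\sum_{\delta n\le k\le3n}(v_k+v'_k)=o(L(n)).
\end{equation}

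Next, \eqref{SB} gives $aQ(n)\le nq_n\le(1-a)Q(n)$. The upper bound implies $Q(Km)\le CK^{1-a}Q(m)$, and therefore $q_{Km}\le CK^{-a}q_m$. We may thus fix an integer $K$ such that
\begin{equation}\label{K}
p_{Km}\le ap_m/16\quad\text{for all large }m.
\end{equation}

Finally, for every $B>0$,
\begin{equation}\label{tube}
\liminf_{y\to\infty}\pr(\eta(y)>Bt(y))>0.
\end{equation}
Indeed, let $j=[at(y/4)/2]$. By \eqref{tprop}, each of the events $\{\eta(y/2)>j,\,S_j>0\}$ and $\{\eta(y/2)>j,\,S_j\le0\}$ has probability at least $a/2$. In successive blocks of length $j$, require the first event if the current position is nonpositive, and the second otherwise. The walk then stays in $[-y,y]$. By \eqref{tprop}, a bounded number of blocks covers the time $Bt(y)$.

\subsection{The contradiction}
Suppose that \eqref{neg} fails, and put $r_n=t(|g_n|)/n$. There are $\eps>0$ and infinitely many $n$ such that $r_n\ge\eps$ and $r_n\ge\eps\max_{k\le n}r_k$. This is clear if $r_n$ is bounded; otherwise take record times. Consider only large $n$ of this kind, and put $G=|g_n|$.

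Let $\delta>0$ be small and fixed. The constants implied in $\asymp$ below do not depend on $\delta$, while $c>0$ may depend on it. By Lemmas~\ref{lem:green} and~\ref{lem:t}, we can choose $y_0$ with $t(y_0)\asymp\delta n$, and then $m\in[\delta n,2\delta n]$, such that $\pr(|S_m|\le2y_0)\le a/2$. By association,
\begin{equation}\label{high}
\pr(T>m,\,S_m>2y_0)\ge ap_m/2.
\end{equation}
We claim that
\begin{equation}\label{big}
\sum_{m\le k\le3n}(v_k+v'_k)\ge c\,p_mV_n(y_0).
\end{equation}

\emph{The case $g\ge0$.} For small $\delta$, \eqref{tprop} gives
$$
t(g_{Km})\le2K\delta\,t(G)/\eps<t(G/4),\qquad\pr(\eta(G/4)>Km)\ge1/2.
$$
In particular $g_{Km}\le G/4$, and so $\pr(T>m,S_m>G/2)\le2p_{Km}$. By \eqref{K} and \eqref{high},
$$
\pr(T>m,\ 2y_0<S_m\le G/2)\ge ap_m/4.
$$
By \eqref{tube}, with probability at least $c$ the walk then stays within distance $y_0$ of $S_m$ up to time $n$. In that case $S_n<G=g_n$, so $m<T\le n$ and $R_T=S_T>y_0$. The definition of $v'_k$ now gives \eqref{big}.

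\emph{The case $g\le0$.} Choose $y_1$ with $t(y_1)\asymp\delta n$ and $\pr(\eta(y_1)\le Km)\le a/8$. Then $\pr(T>m,S_m>y_1)\le2p_{Km}$. By association, $\pr(T>m,I_m<-y_1)\le ap_m/8$. Combining these bounds with \eqref{K} and \eqref{high}, we get
$$
\pr(T>m,\ 2y_0<S_m\le y_1,\ I_m\ge-y_1)\ge ap_m/4.
$$
Keeping the walk within $y_0$ of $S_m$ as before gives
$$
\pr(T>n,\ 0<S_n\le2y_1,\ I_n\ge-y_1)\ge cp_m.
$$

Put $N=[\sqrt\delta\,n]$. For small $\delta$, Lemma~\ref{lem:green} provides $j<N$ with $\pr(|S_j|\le3y_1)\le a/4$, and \eqref{tprop} gives $\pr(\eta(G/2)\le N)\le a/4$. Hence
$$
\pr(S_j<-3y_1,\ \eta(G/2)>j)\ge a/2.
$$
Apply this to the walk restarted at $n$. With probability at least $cp_m$, the first ladder epoch after $n$ precedes both $2n$ and $T$ and has depth less than $G/2$. Since $g_k\le-G$ for $k\ge n$, all later ladder epochs of depth less than $G$ also precede $T$. Thus $\sum_{n<k<3n}v_k\ge cp_mV_n(G/2)$. For small $\delta$ we have $G/2\ge y_0$, and \eqref{big} follows.

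It remains to bound $V_n(y_0)$ from below. By \eqref{conv} and \eqref{tube},
$$
Q(n)V_n(y_0)\ge\sum_{k<n}\pr(\tau_{y_0}>k)\ge n\pr(\eta(y_0/2)>n)\ge cn.
$$
As $Q(n)\le nq_n/a$ and $p_m\ge p_n$, the right-hand side of \eqref{big} is at least $cL(n)$. This contradicts \eqref{small}. \qed

\section{Proof of Theorem \ref{T4}}

For large $m$, \eqref{sv} gives
$$
\max_{m\le k\le2m}\left|\frac{U(k)}{U(m)}-1\right|\le C\sqrt{t_{2m}/m}.
$$
If the first series converges, these bounds are summable over dyadic $m$. Hence $U$ has a positive finite limit.

For the second test, put $G=G_{9m}$ and $\mathcal C=\mathcal C_m(G)$. For $y>0$, let
$$
D(y):=\e[V(y+S_{2m})-V(y+S_{2m}-2G)]=\int V(ds)\,\pr(s<y+S_{2m}\le s+2G).
$$
The integrand never exceeds $2\mathcal C$. If $s\ge2y$, the event forces $S_m>s/4$ or $S_{2m}-S_m>s/4$. The integrand is then at most $4\mathcal C\,\pr(4S_m>s)$. By subadditivity,
$$
D(y)\le2\mathcal C\,V(2y)+4\mathcal C\,\e V(4S_m)\le4\mathcal C\,V(y)+16\mathcal C\,\e V(S_m).
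$$
Association gives $p_m\e V(S_m)\le\Phi_m(G)$. So, by the Markov property at time $m$,
$$
\Phi_{3m}(G)-\Phi_{3m}(-G)\le\e[D(S_m+G);T>m]\le20\,\mathcal C\,\Phi_m(G).
$$
By \eqref{sv}, $\Phi_m(G)\sim U(3m)$. Hence \eqref{sand} yields, for large $m$,
$$
\max_{3m\le k\le9m}\left|\frac{U(k)}{U(3m)}-1\right|\le C\,\mathcal C_m(G_{9m}).
$$
By assumption, these bounds are summable over $m=3^j$. Again $U$ has a positive finite limit.

Finally, let the walk be asymptotically stable and let $\sum G_n/(nc_n)<\infty$. Since $G_n$ is monotone and $c_n$ is regularly varying, we have $G_n=o(c_n)$ and $\sum_jG_{3^{j+2}}/c_{3^j}<\infty$. The local limit theorem gives the standard bound $\mathcal C_n(x)\le Cx/c_n$ for $x\ge1$. So the second test applies, and Theorem~\ref{T2} completes the proof. \qed

\end{document}
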